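\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\nablat}{\nabla_{\mathrm{t}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pom}{\partial\Omega}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\title[Harnack chains and boundary Poincar\'e inequalities]{Harnack chains and boundary Poincar\'e inequalities by counting crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

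\begin{document}

\begin{abstract}
  We give short, elementary proofs of the two main theorems of Tapiola and Tolsa on open sets $\Omega \subset \R^{n+1}$ with $n$-dimensional Ahlfors--David regular boundary. The first theorem derives the Harnack chain condition from the local John and exterior corkscrew conditions. We prove it by counting how often parallel segments cross $\pom$. The second is the weak $1$-Poincar\'e inequality on the boundary of a $2$-sided chord-arc domain. We prove it by spanning a Lipschitz square between an interior and an exterior path and averaging over perturbations of the square. Neither proof uses harmonic measure, uniform rectifiability or singular integrals.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The study of boundary value problems in rough domains relies on quantitative connectivity, both of the domain and of its boundary; see \cite{Tol26} for a survey. For example, Mourgoglou and Tolsa \cite{MT24} treat the tangential regularity problem for the Laplacian under either of two hypotheses: a weak Poincar\'e inequality on the boundary, or the $2$-sided local John condition of Hofmann, Mitrea and Taylor \cite{HMT10}. Tapiola and Tolsa \cite{TT24} showed that the second hypothesis implies the first, by means of the two theorems below. The terminology is explained in Section \ref{section:notation}.

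\begin{theorem}[{\cite[Theorem 1.2]{TT24}}]
  \label{theorem:harnack}
  Let $\Omega \subset \R^{n+1}$ be an open set whose boundary is $n$-ADR (see Definition \ref{defin:adr}). If $\Omega$ satisfies the local John condition (see Definition \ref{defin:john}) and the exterior corkscrew condition (see Definition \ref{defin:corkscrew}), then the Harnack chain condition (see Definition \ref{defin:cad}) holds in $\Omega$. In particular, if the local John condition holds on both sides of $\pom$, then $\Omega$ is a $2$-sided chord-arc domain.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{TT24}}]
  \label{theorem:poincare}
  For every $2$-sided chord-arc domain $\Omega \subset \R^{n+1}$ there are constants $C, \Lambda \ge 1$ such that
  \begin{align}
    \label{ineq:poincare}
    \fint_\Delta |f - \langle f \rangle_\Delta| \, d\sigma \le C r \fint_{\Lambda\Delta} |\nablat f| \, d\sigma
  \end{align}
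  for all Lipschitz functions $f \colon \pom \to \R$ and all surface balls $\Delta = \Delta(\xi,r)$. Here $\nablat f$ is the tangential gradient (see Definition \ref{defin:gradient}).
\end{theorem}

Our aim is to prove both theorems, in full generality, directly from the definitions. We obtain Theorem \ref{theorem:poincare} by integrating the following pointwise estimate, in which
\begin{align*}
  \Lip f(z) \coloneqq \limsup_{\pom \ni z' \to z} \frac{|f(z') - f(z)|}{|z'-z|}.
\end{align*}

\begin{theorem}
  \label{theorem:pointwise}
  For every $2$-sided chord-arc domain $\Omega \subset \R^{n+1}$ there is a constant $C_0$ such that
  \begin{align}
    \label{ineq:pointwise}
    |f(x) - f(y)| \le C_0 \int_0^{C_0|x-y|} \frac{1}{t^n} \int_{\Delta(x,t) \cup \Delta(y,t)} \Lip f \, d\sigma \, dt
  \end{align}
  for all Lipschitz functions $f \colon \pom \to \R$ and all $x,y \in \pom$.
\end{theorem}

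The constants in these results depend only on $n$ and the constants in the hypotheses. As in \cite{TT24}, a theorem of Keith \cite{Kei03} then gives the Heinonen--Koskela form of the inequality.

\begin{corollary}[{\cite[Corollary 1.6]{TT24}}]
  \label{corollary:upper}
  With possibly larger $C$ and $\Lambda$, inequality \eqref{ineq:poincare} holds for every $f \in L^1_{\mathrm{loc}}(\pom)$ if $|\nablat f|$ is replaced by any upper gradient of $f$.
\end{corollary}

The only earlier proofs of Theorems \ref{theorem:harnack} and \ref{theorem:poincare} that we know are those of \cite{TT24}. There, Theorem \ref{theorem:harnack} is deduced from the uniform rectifiability of $\pom$, the weak-$A_\infty$ property of harmonic measure, a connectivity result from \cite{AHMMT20} and the Bilateral Weak Geometric Lemma \cite{DS93}. The non-tangential access that harmonic measure provides can also be derived from the work of Azzam \cite{Azz18}, as is pointed out in \cite[Section 1.3]{Cap26}, but this substitution leaves the uniform rectifiability part of the proof in place. For Theorem \ref{theorem:poincare}, Tapiola and Tolsa use the layer potential theory of \cite{HMT10} and the weak $(1,1)$ bound for maximal Riesz transforms to get a weak type inequality with a tail. They remove the tail by truncation and absorption, treat bounded boundaries through a quasiconvexity theorem, and conclude with the maximal function characterization of Poincar\'e inequalities.

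We replace these tools by the fact that a path from $\Omega$ to its exterior meets $\pom$. For Theorem \ref{theorem:harnack}, suppose that a point of $\Omega$ cannot be joined to any of the nearby John paths without coming very close to $\pom$. An induction then shows that the segments in a tube starting at this point cross $\pom$ many times on average, which contradicts the upper bound on the surface measure. For Theorem \ref{theorem:pointwise}, we join $x$ to $y$ once through $\Omega$ and once through the exterior, and fill the resulting loop with a Lipschitz square. The square cuts $\pom$ in a set that runs from $x$ to $y$. Both paths have room to move, and averaging over their positions gives \eqref{ineq:pointwise}.

Several ingredients are borrowed. Bounding the surface measure from below by projecting along segments between two corkscrew balls is standard, and Lemma \ref{lemma:crossings} is related in spirit to the projection arguments of David and Jerison \cite{DJ90} and of Jones, Katz and Vargas \cite{JKV97}. The strategy of getting a potential estimate like \eqref{ineq:pointwise} from a topologically produced family of curves is due to Semmes \cite{Sem96}, who worked with linearly locally contractible manifolds. No manifold structure is assumed here, and the two sides of $\pom$ take its place. Non-tangential paths on both sides already appear in the Poincar\'e inequality of \cite[Proposition 4.13]{HMT10}. Lemma \ref{lemma:grid} is a variant of the edge counting behind Sperner's lemma and the Hex theorem \cite{Gal79}, and averaging over translations is familiar from the deformation theorem of Federer and Fleming \cite{FF60}.

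Section \ref{section:notation} contains the definitions. In Section \ref{section:crossings} we count crossings, and in Section \ref{section:harnack} we deduce Theorem \ref{theorem:harnack}. In Section \ref{section:squares} we construct the squares, and in Section \ref{section:poincare} we prove Theorem \ref{theorem:pointwise}, Theorem \ref{theorem:poincare} and Corollary \ref{corollary:upper}. These two sections do not depend on the previous two. Section \ref{section:remarks} comments on the hypotheses.

\section{Notation, definitions and standard facts}
\label{section:notation}

The following notation is in force throughout.
\begin{enumerate}
  \item[$\bullet$] $\Omega \subset \R^{n+1}$, $n \ge 1$, is an open set and $d \coloneqq \diam(\pom) \in (0,\infty]$. The two \emph{sides} of $\pom$ are $\Omega^+ \coloneqq \Omega$ and $\Omega^- \coloneqq \R^{n+1} \setminus \overline{\Omega}$. A connected set that avoids $\pom$ lies in one side.

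  \item[$\bullet$] $\delta(X) \coloneqq \dist(X,\pom)$ for $X \in \R^{n+1}$.

  \item[$\bullet$] Balls $B(X,r)$ are open. For $x \in \pom$ we write $\Delta(x,r) \coloneqq B(x,r) \cap \pom$ and $\Lambda\Delta(x,r) \coloneqq \Delta(x,\Lambda r)$.

  \item[$\bullet$] $\sigma \coloneqq \Hc^n|_{\pom}$, where $\Hc^n$ is normalized to agree with the Lebesgue measure $|\cdot|$ on $\R^n$, and $\langle f \rangle_\Delta \coloneqq \fint_\Delta f \, d\sigma \coloneqq \sigma(\Delta)^{-1} \int_\Delta f \, d\sigma$.

  \item[$\bullet$] For $f \colon \pom \to \R$ and $E \subset \R^{n+1}$, we let $\osc(f,E)$ be the supremum of $|f(z) - f(z')|$ over $z,z' \in E \cap \pom$. It is $0$ if $E \cap \pom = \emptyset$.

  \item[$\bullet$] The constants implicit in $\lesssim$ and $\approx$ depend only on $n$ and the constants in the hypotheses. Since the latter may be increased, we use the same $D \ge 1$ in all the definitions.
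\end{enumerate}

\subsection{ADR, corkscrews, chord-arc domains and the local John condition}

\begin{defin}[ADR]
  \label{defin:adr}
  The boundary $\pom$ is \emph{$n$-ADR (Ahlfors--David regular)} if $r^n/D \le \sigma(\Delta(x,r)) \le D r^n$ whenever $x \in \pom$ and $0 < r < d$.
\end{defin}

We always assume that $\pom$ is $n$-ADR. If $d < \infty$, then boundedly many surface balls of radius $d/2$ cover $\pom$. Hence, in all cases,
\begin{align}
  \label{eq:adr}
  \sigma(\Delta(x,r)) \approx \min\{r,d\}^n \quad \text{for all } x \in \pom \text{ and } r > 0.
\end{align}

\begin{defin}[Corkscrew condition]
  \label{defin:corkscrew}
  A side $\Omega^\pm$ satisfies the \emph{corkscrew condition} if $B(x,r) \cap \Omega^\pm$ contains a ball of radius $r/D$ whenever $x \in \pom$ and $0 < r < d$. The center of this ball is a \emph{corkscrew point} for $B(x,r)$. The condition for $\Omega^-$ is called the \emph{exterior corkscrew condition} for $\Omega$.
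\end{defin}

Under the exterior corkscrew condition, $\partial\Omega^- = \pom$ and the exterior of $\Omega^-$ is $\Omega$.

\begin{defin}[Harnack chains and CAD]
  \label{defin:cad}
  The set $\Omega$ satisfies the \emph{Harnack chain condition} if for each $\lambda \ge 1$ there is a number $N(\lambda)$ with the following property. Whenever $X,Y \in \Omega$, $\delta(X), \delta(Y) \ge \rho$ and $|X-Y| < \lambda\rho$, there are balls $B_1,\ldots,B_N \subset \Omega$, $N \le N(\lambda)$, such that $X \in B_1$, $Y \in B_N$, consecutive balls intersect, and $\diam(B_k)/D \le \dist(B_k,\pom) \le D \diam(B_k)$ for all $k$.

  If, in addition, $\pom$ is $n$-ADR and both sides satisfy the corkscrew condition, then $\Omega$ is a \emph{chord-arc domain}. It is \emph{$2$-sided} if $\Omega^-$ is a chord-arc domain too.
\end{defin}

\begin{defin}[Local John condition]
  \label{defin:john}
  A side $\Omega^\pm$ satisfies the \emph{local John condition} if for all $x \in \pom$ and $0 < R < d$ there is a \emph{John point} $Y_0 \in B(x,R)$ such that $B(Y_0,R/D) \subset \Omega^\pm$ and the following holds. Each $z \in \Delta(x,R)$ is joined to $Y_0$ by a \emph{John path} $\gamma_z$ of length at most $DR$ which, parametrized by arc length from $z$, satisfies $\gamma_z(s) \in \Omega^\pm$ and $\delta(\gamma_z(s)) \ge s/D$ for $s > 0$.
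\end{defin}

These John paths have length at least $R/D$, and
\begin{align}
  \label{eq:john}
  s/D \le \delta(\gamma_z(s)) \le |\gamma_z(s) - z| \le s.
\end{align}
Taking $R = r/2$ shows that the local John condition implies the corkscrew condition, with constant $2D$.

\subsection{Tangential and upper gradients}

\begin{defin}
  \label{defin:gradient}
  An $n$-dimensional subspace $T$ is the \emph{approximate tangent plane} at $x \in \pom$ if the measures $\sigma_{x,r}(A) \coloneqq r^{-n}\sigma(x + rA)$ converge weakly-$*$ to $\Hc^n|_T$ as $r \to 0$. Let $f \colon \pom \to \R$ be Lipschitz and let $F$ be a Lipschitz extension of $f$ to $\R^{n+1}$. If $F|_{x+T}$ is differentiable at $x$, its gradient there is the \emph{tangential gradient} $\nablat f(x)$.
\end{defin}

If both sides satisfy the corkscrew condition, then $\pom$ is the measure-theoretic boundary of $\Omega$. As $\sigma$ is locally finite, $\pom$ is then $n$-rectifiable by the theorems of De Giorgi and Federer \cite[Chapter 5]{EG92}, and so $\nablat f$ exists $\sigma$-a.e.\ \cite[Theorems 10.2 and 11.4]{Mag12}. We need these textbook facts only to give a meaning to the right hand side of \eqref{ineq:poincare}. The next lemma is also known (see \cite[Lemma 2.2]{MT24}).

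\begin{lemma}
  \label{lemma:lip}
  If $f \colon \pom \to \R$ is Lipschitz, then $\Lip f(x) \le |\nablat f(x)|$ wherever $\nablat f(x)$ exists.
\end{lemma}

\begin{proof}
  Let $\pi$ be the orthogonal projection onto $x+T$. We claim that $|z - \pi(z)| = o(|z-x|)$ as $z \to x$ in $\pom$. Otherwise there are $\eta \in (0,1)$ and $z_k \in \pom$ with $0 < r_k \coloneqq |z_k - x| \to 0$ and $|z_k - \pi(z_k)| \ge 2\eta r_k$. The compact set $K \coloneqq \{Z \colon |Z| \le 2, \ \dist(Z,T) \ge \eta\}$ then satisfies $\sigma_{x,r_k}(K) \ge r_k^{-n}\sigma(\Delta(z_k,\eta r_k)) \ge \eta^n/D$ for large $k$, which is impossible because $K \cap T = \emptyset$. By the claim,
  \begin{equation*}
    |f(z) - f(x)| \le |F(\pi(z)) - F(x)| + o(|z-x|) \le \big(|\nablat f(x)| + o(1)\big)|z-x|. \qedhere
  \end{equation*}
\end{proof}

Finally, a Borel function $g \colon \pom \to [0,\infty]$ is an \emph{upper gradient} of $f$ if $|f(x) - f(y)| \le \int_\gamma g \, ds$ for all $x,y \in \pom$ and all rectifiable paths $\gamma$ from $x$ to $y$ in $\pom$.

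\section{Parallel segments and crossings of the boundary}
\label{section:crossings}

Theorem \ref{theorem:harnack} rests on the following lemma. It says that a set $J \subset \Omega$ which contains corkscrew points at all locations and scales near a point $X$ can be reached from $X$ at a definite distance from the boundary.

\begin{lemma}
  \label{lemma:crossings}
  Assume that $\Omega$ satisfies the exterior corkscrew condition. Let $X \in \Omega$ and $x \in \pom$ satisfy $r \coloneqq \delta(X) = |X-x| < d/2$. Let $J \subset \Omega$ be a set such that for all $z \in \Delta(x,2r)$ and $0 < s < r$,
  \begin{align}
    \label{eq:rich}
    \text{there is a point } Z \in J \text{ with } |Z-z| \le s \text{ and } \delta(Z) \ge s/D.
  \end{align}
  Then $X$ is joined to a point of $J$ by a path of length at most $4r$ on which $\delta \ge \kappa r$, where $\kappa = \kappa(n,D) > 0$.
\end{lemma}

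\begin{proof}
  Fix integers $m > 12D\sqrt{n}$ and $K > 2^n D m^{2n}$, and set $\kappa \coloneqq m^{-K-1}$. Suppose that there is no such path.

  \textbf{Part 1:} \emph{a tube and its lids.} Let $A \in \Omega^-$ be a corkscrew point for $B(x,r)$. Choose coordinates in $\R^n \times \R$ so that $X = (0,0)$ and $A = (0,h)$ with $0 < h < 2r$. Let $Q_0 \subset \R^n$ be the half-open cube with center $0$ and side length $\ell(Q_0) = r/m$. Divide $Q_0$ into $m^n$ congruent half-open \emph{children}, divide these in the same way, and so on. Below, $Q$ is always $Q_0$ or one of its descendants.

  Write $B_Z \coloneqq B(Z,\delta(Z)/3)$, and note that
  \begin{align}
    \label{eq:whitney}
    \delta > \diam(B_Z) \quad \text{on } B_Z.
  \end{align}
  Since $\diam(Q_0) < r/(12D)$, we have
  \begin{align*}
    Q_0 \times \{0\} \subset B_X, \qquad Q_0 \times \{h\} \subset B_A, \qquad Q_0 \times [0,h] \subset B(x,2r).
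  \end{align*}
  We call $Q \times \{t\}$ a \emph{lid} if $0 < t \le h$ and $Q \times \{t\} \subset B_Z$ for some $Z \in J \cup \Omega^-$. We claim that, for every integer $k \ge 0$,
  \begin{align}
    \label{eq:claim}
    \sigma(Q \times (0,t)) \ge k m^{-n}|Q| \quad \text{if } Q \times \{t\} \text{ is a lid and } \ell(Q) \ge m^k \kappa r.
  \end{align}
  For the lid $Q_0 \times \{h\}$ and $k = K$, this gives $K m^{-2n} r^n \le \sigma(\Delta(x,2r)) \le 2^n D r^n$, contrary to the choice of $K$. So it suffices to prove \eqref{eq:claim}.

  We use induction on $k$, the case $k = 0$ being trivial. Let $k \ge 1$, and let $Q \times \{t\} \subset B_Z$ be a lid with $Z \in J \cup \Omega^-$ and $\ell \coloneqq \ell(Q) \ge m^k \kappa r$.

  \textbf{Part 2:} \emph{finding a lower lid on the other side.} Let $u$ be the center of $Q$, and consider the polygonal path with vertices $X$, $(u,0)$, $(u,t)$, $Z$. By \eqref{eq:whitney}, $\diam(B_Z) < \delta((u,t)) < 2r$, so the path has length less than $r/3 + 2r + r < 4r$. If $\delta \ge \kappa r$ on the whole path, then $Z \in \Omega$ and hence $Z \in J$, which we have excluded. Thus the path contains a point $P$ with $\delta(P) < \kappa r < \ell/4$.

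  The balls $B_X$ and $B_Z$ both contain a translate of $Q \times \{0\}$, so \eqref{eq:whitney} gives $\delta > \ell$ on the first and last segments of the path. Therefore $P$ lies on the middle segment, at distance more than $3\ell/4$ from its ends, and
  \begin{align*}
    B(P,\ell/2) \subset Q \times (0,t).
  \end{align*}
  Pick $z \in \pom$ with $|z-P| < \ell/4$. Then $z \in \Delta(x,2r)$. By \eqref{eq:rich} and the exterior corkscrew condition, both used at $z$ with radius $\ell/4$, each of the sets $J$ and $\Omega^-$ contains a point of $B(P,\ell/2)$ at which $\delta \ge \ell/(4D)$. Of these two points, let $Z' = (u',t')$ be the one that is not on the same side as $Z$. Let $Q'$ be the child of $Q$ that contains $u'$. Then $0 < t' < t$ and
  \begin{align*}
    \diam(Q') = \sqrt{n}\,\ell/m < \ell/(12D) \le \delta(Z')/3,
  \end{align*}
  so $Q' \times \{t'\} \subset B_{Z'}$ is a lid.

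  \textbf{Part 3:} \emph{counting.} The sets $Q' \times \{t'\}$ and $Q' \times \{t\}$ lie on different sides, so every vertical segment between them meets $\pom$. Since projections do not increase $\Hc^n$,
  \begin{align*}
    \sigma(Q' \times (t',t)) \ge |Q'| = m^{-n}|Q|.
  \end{align*}
  We apply the induction hypothesis to the lid $Q' \times \{t'\}$ and to the lids $Q'' \times \{t\}$, where $Q''$ runs over the other children of $Q$. This gives
  \begin{align*}
    \sigma(Q \times (0,t))
    &\ge \sigma(Q' \times (t',t)) + \sigma(Q' \times (0,t')) + \sum_{Q''} \sigma(Q'' \times (0,t)) \\
    &\ge m^{-n}|Q| + (k-1)m^{-n}|Q|,
  \end{align*}
  which is \eqref{eq:claim}.
\end{proof}

\section{From John paths to Harnack chains}
\label{section:harnack}

We now apply Lemma \ref{lemma:crossings} with $J$ a union of John paths. If $\pom$ is unbounded, only the first of the three cases below occurs.

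\begin{proof}[Proof of Theorem \ref{theorem:harnack}]
  Let $X,Y \in \Omega$ and $0 < \rho \le \min\{\delta(X),\delta(Y)\}$. It is enough to find
  \begin{align}
    \label{eq:path}
    \text{a path from } X \text{ to } Y \text{ of length} \lesssim |X-Y| + \rho \text{ on which } \delta \gtrsim \rho.
  \end{align}
  Indeed, if $|X-Y| < \lambda\rho$, such a path contains points $Z_1 = X, Z_2, \ldots, Z_N = Y$ with $N \lesssim \lambda$ and $|Z_{k+1} - Z_k| < \delta(Z_k)/2$. The balls $B(Z_k,\delta(Z_k)/2)$ then form a Harnack chain.

  If $\delta \ge \rho$ on the segment $[X,Y]$, there is nothing to prove. Otherwise we replace $X$ and $Y$ by the first and last points of the segment at which $\delta = \rho$. So we may assume that $\delta(X) = |X-x| = \rho$ and $\delta(Y) = |Y-y| = \rho$ for some $x,y \in \pom$. This reduction does not increase $|X-Y|$, so it preserves the hypothesis of Case 1.

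  \textbf{Case 1:} $R \coloneqq |X-Y| + 4D\rho < d$. Let $Y_0$ be a John point for $\Delta(x,R)$, and let $J$ be the union of the corresponding John paths without their initial points. These paths are longer than $\rho$, and $\Delta(x,R)$ contains $\Delta(x,2\rho)$ and $\Delta(y,2\rho)$. Thus \eqref{eq:john} gives \eqref{eq:rich}, and Lemma \ref{lemma:crossings} applies to both $X$ and $Y$. It joins each of them to a point $\gamma_z(s)$ with $s \ge \delta(\gamma_z(s)) \ge \kappa\rho$. From there we follow $\gamma_z$ to $Y_0$, and $\delta \ge \kappa\rho/D$ along the way by \eqref{eq:john}. The resulting path from $X$ to $Y$ has length at most $8\rho + 2DR$, so it satisfies \eqref{eq:path}.

  \textbf{Case 2:} $8D\rho < d \le |X-Y| + 4D\rho$. There are $x' \in \Delta(x,\rho)$ and $y' \in \Delta(y,\rho)$ with $|x'-y'| < d$. To see this, take two distinct points of $\Delta(x,\rho)$. The points at distance exactly $d$ from both lie in an $(n-1)$-dimensional sphere, which is $\sigma$-null and so cannot contain $\Delta(y,\rho)$.

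  Choose $R$ with $\max\{|x'-y'|, D\rho\} < R < d$. Using the John paths for $\Delta(x',R)$, set $X' \coloneqq \gamma_{x'}(\rho)$ and $Y' \coloneqq \gamma_{y'}(\rho)$. These points are joined, through the John point, by a path of length at most $2Dd \lesssim |X-Y| + \rho$ on which $\delta \ge \rho/D$. Since $|X-X'|, |Y-Y'| \le 3\rho$ and $7\rho < d$, Case 1 with $\rho/D$ in place of $\rho$ joins $X$ to $X'$ and $Y'$ to $Y$. The three paths together satisfy \eqref{eq:path}.

  \textbf{Case 3:} $d \le 8D\rho$. If $\rho < 2d$, we use the previous cases with $\rho/(16D)$ in place of $\rho$. If $\rho \ge 2d$, then $\delta \ge \rho/2$ outside $B(x,\rho)$, and $X$ and $Y$ lie outside this ball. We get \eqref{eq:path} by replacing the part of $[X,Y]$ inside $B(x,\rho)$ with a shortest arc on $\partial B(x,\rho)$.

  This proves the first assertion. If both sides satisfy the local John condition, then both satisfy the corkscrew condition, and the first assertion applies to each of them.
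\end{proof}

\section{Squares spanned between interior and exterior paths}
\label{section:squares}

In this section and the next, $\Omega$ is a $2$-sided chord-arc domain. Let $S \coloneqq [0,1]^2$, $a \coloneqq (0,0)$ and $b \coloneqq (1,1)$, and let $\Gamma^+$ and $\Gamma^-$ be the two components of $\partial S \setminus \{a,b\}$. Let $\Gc_N$ be the subdivision of $S$ into $N^2$ closed squares of side length $1/N$.

\begin{defin}
  A \emph{spanning square} for $x,y \in \pom$ is a continuous map $\Psi \colon S \to \R^{n+1}$ such that $\Psi(a) = x$, $\Psi(b) = y$, $\Psi(\Gamma^+) \subset \Omega^+$ and $\Psi(\Gamma^-) \subset \Omega^-$.
\end{defin}

A spanning square controls $f(x) - f(y)$ through a discrete form of Stokes' theorem.

\begin{lemma}
  \label{lemma:grid}
  If $\Psi$ is a spanning square for $x$ and $y$, then for all $f \colon \pom \to \R$ and $N \ge 1$,
  \begin{align*}
    |f(x) - f(y)| \le 2\sum_{Q \in \Gc_N} \osc(f,\Psi(Q)).
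  \end{align*}
\end{lemma}

\begin{proof}
  For a vertex $v$ of the grid, put $\chi(v) = 1$ if $\Psi(v) \in \Omega$ and $\chi(v) = 0$ otherwise. Call an edge $e$ \emph{mixed} if $\chi$ takes different values at its ends. In that case $\Psi(e)$ meets $\pom$, and we choose a point $z_e \in \Psi(e) \cap \pom$. Exactly two mixed edges lie in $\partial S$, one containing $a$ and the other containing $b$. For these we choose $z_e = x$ and $z_e = y$, respectively.

  To an edge $e$ traversed from $v$ to $v'$, assign the number $(\chi(v') - \chi(v))f(z_e)$ if $e$ is mixed, and $0$ otherwise. Let $I(Q)$ be the sum of these numbers as we go once counterclockwise around $Q \in \Gc_N$. Each interior edge is traversed once in each direction, so
  \begin{align*}
    \sum_{Q \in \Gc_N} I(Q) = \pm(f(x) - f(y)).
  \end{align*}
  Around a single $Q$, the function $\chi$ jumps up as often as it jumps down, and it does each at most twice. Hence $|I(Q)| \le 2\osc(f,\Psi(Q))$.
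\end{proof}

Next we construct a family of spanning squares. For $p = (p_1,p_2) \in S$, set
\begin{align*}
  \theta(p) \coloneqq \frac{p_1+p_2}{2}, \qquad \tau(p) \coloneqq \min\{\theta(p), 1 - \theta(p)\},
\end{align*}
and note that $\dist(p,\{a,b\}) \le 2\tau(p)$.

\begin{lemma}
  \label{lemma:family}
  There are constants $M, L \ge 1$, depending only on $n$ and the chord-arc constants, with the following property. If $x,y \in \pom$ and $|x-y| = 1$, then there is a map $\Phi \colon S \to \R^{n+1}$ such that
  \begin{align*}
    \Phi_w(p) \coloneqq \Phi(p) + \tau(p)w
  \end{align*}
  is an $L$-Lipschitz spanning square for $x$ and $y$, for every $w \in B(0,1/M) \subset \R^{n+1}$.
\end{lemma}

\begin{proof}
  We first find $M$-Lipschitz paths $\gamma^\pm \colon [0,1] \to \R^{n+1}$ from $x$ to $y$ such that
  \begin{align}
    \label{eq:cigar}
    B\big(\gamma^\pm(t), \min\{t,1-t\}/M\big) \subset \Omega^\pm \quad \text{for } 0 < t < 1.
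  \end{align}
  This is the usual construction of cigar paths. For $j \ge 2$, let $\gamma^\pm(2^{-j})$ and $\gamma^\pm(1-2^{-j})$ be corkscrew points in $\Omega^\pm$ for $B(x,2^{-j})$ and $B(y,2^{-j})$, respectively. These parameter values divide $(0,1)$ into intervals $I$ on which $\min\{t,1-t\} \approx |I|$. The two points assigned to the ends of $I$ are at distance $\lesssim |I|$ from each other, and $\delta \approx |I|$ at both. So they are joined by a Harnack chain with boundedly many balls. On each ball $\delta$ is comparable to the diameter, and consecutive balls intersect, so all the diameters are $\approx |I|$. The polygonal path that joins the two points through the centers of the balls therefore has length $\lesssim |I|$, and $\delta \approx |I|$ on it. We let $\gamma^\pm|_I$ run through this path at constant speed. For $M$ large enough, $\gamma^\pm$ is $M$-Lipschitz and \eqref{eq:cigar} holds.

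  Define $\Phi \coloneqq \gamma^\pm \circ \theta$ on $\Gamma^\pm \cup \{a,b\}$. Any two points of $\partial S$ are joined by an arc of $\partial S$ whose length is at most twice their distance, so $\Phi$ is $M$-Lipschitz on $\partial S$. Extend each coordinate $\phi$ of $\Phi$ to $S$ by McShane's formula $\phi(p) \coloneqq \min_{q \in \partial S}(\phi(q) + M|p-q|)$. Then each $\Phi_w$ is $L$-Lipschitz with $L \coloneqq M\sqrt{n+1} + 1$. It is a spanning square by \eqref{eq:cigar} and because $\tau(a) = \tau(b) = 0$.
\end{proof}

\section{The pointwise estimate and weak $1$-Poincar\'e inequalities}
\label{section:poincare}

It remains to apply Lemma \ref{lemma:grid} to $\Phi_w$ and average over $w$.

\begin{proof}[Proof of Theorem \ref{theorem:pointwise}]
  By scaling, we may assume that $|x-y| = 1$. Let $\Phi_w$ be as in Lemma \ref{lemma:family}, and write $E(t) \coloneqq \Delta(x,t) \cup \Delta(y,t)$. For an integer $N > L$, set $\eps \coloneqq L/N < 1 \le d$ and
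  \begin{align*}
    g_\eps(z) \coloneqq \frac{1}{\eps}\osc(f,B(z,3\eps)), \qquad z \in \pom.
  \end{align*}
  The functions $g_\eps$ are lower semicontinuous and uniformly bounded, and $\limsup_{\eps \to 0} g_\eps \le 6\Lip f$.

  \textbf{Part 1:} \emph{the estimate for a fixed $w$.} For every $P \in \R^{n+1}$,
  \begin{align*}
    \osc(f,B(P,\eps)) \le D\eps^{1-n}\int_{B(P,2\eps)} g_\eps \, d\sigma.
  \end{align*}
  Indeed, the left hand side is at most $\eps g_\eps(z)$ for each $z \in B(P,2\eps) \cap \pom$. It vanishes unless $B(P,\eps)$ meets $\pom$, and in that case $\sigma(B(P,2\eps)) \ge \eps^n/D$. If $p_Q$ is the center of $Q \in \Gc_N$, then $\Phi_w(Q) \subset B(\Phi_w(p_Q),\eps)$. So Lemma \ref{lemma:grid} gives
  \begin{align}
    \label{eq:fixed}
    |f(x) - f(y)| \le 2D\eps^{1-n}\sum_{Q \in \Gc_N} \int_{B(\Phi_w(p_Q),2\eps)} g_\eps \, d\sigma
  \end{align}
  for every $w \in B(0,1/M)$.

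  \textbf{Part 2:} \emph{averaging.} Each $Q \in \Gc_N$ satisfies $\tau(p_Q) = j/(2N)$ for some $j \in \{1,\ldots,N\}$, and each $j$ occurs for at most $2j$ squares. For such a square:
  \begin{enumerate}
    \item[$\bullet$] The point $\Phi_w(p_Q)$ is within distance $2L\tau(p_Q) = j\eps$ of $x$ or $y$. Thus $B(\Phi_w(p_Q),2\eps) \cap \pom \subset E(3j\eps)$.
    \item[$\bullet$] For fixed $z$, the vectors $w \in \R^{n+1}$ with $|z - \Phi(p_Q) - \tau(p_Q)w| < 2\eps$ form a ball of radius $2\eps/\tau(p_Q) = 4L/j$.
  \end{enumerate}
  By Fubini's theorem, it follows that
  \begin{align*}
    \fint_{B(0,1/M)} \int_{B(\Phi_w(p_Q),2\eps)} g_\eps \, d\sigma \, dw \le \Big(\frac{4LM}{j}\Big)^{n+1} \int_{E(3j\eps)} g_\eps \, d\sigma.
  \end{align*}
  Averaging \eqref{eq:fixed} over $w$, we get
  \begin{align*}
    |f(x) - f(y)|
    \lesssim \sum_{j=1}^N \frac{\eps}{(j\eps)^n}\int_{E(3j\eps)} g_\eps \, d\sigma
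    \lesssim \int_0^{6L} \frac{1}{t^n}\int_{E(t)} g_\eps \, d\sigma \, dt,
  \end{align*}
  where we bounded the $j$-th term by the integral over $3j\eps < t < 3(j+1)\eps$. The constants do not depend on $N$. The functions $g_\eps$ are uniformly bounded and $\sigma(E(t)) \lesssim t^n$ by \eqref{eq:adr}, so Fatou's lemma for upper limits applies as $N \to \infty$. This yields \eqref{ineq:pointwise}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:poincare}]
  Let $\Delta = \Delta(\xi,r)$, $\Lambda \coloneqq 1 + 2C_0$ and
  \begin{align*}
    G(x) \coloneqq \int_0^{2C_0r} \frac{1}{t^n}\int_{\Delta(x,t)} \Lip f \, d\sigma \, dt.
  \end{align*}
  By Theorem \ref{theorem:pointwise}, $|f(x) - f(y)| \le C_0(G(x) + G(y))$ for $x,y \in \Delta$. By Fubini's theorem and \eqref{eq:adr},
  \begin{align*}
    \int_\Delta G \, d\sigma
    \le \int_0^{2C_0r}\int_{\Lambda\Delta} \frac{\sigma(\Delta(z,t))}{t^n} \Lip f(z) \, d\sigma(z) \, dt
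    \lesssim r\int_{\Lambda\Delta} \Lip f \, d\sigma.
  \end{align*}
  Since \eqref{eq:adr} also gives $\sigma(\Lambda\Delta) \lesssim \sigma(\Delta)$, we conclude that
  \begin{align}
    \label{ineq:lip}
    \fint_\Delta |f - \langle f \rangle_\Delta| \, d\sigma
    \le 2C_0\fint_\Delta G \, d\sigma
    \lesssim r\fint_{\Lambda\Delta} \Lip f \, d\sigma.
  \end{align}
  Now \eqref{ineq:poincare} follows from Lemma \ref{lemma:lip}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:upper}]
  We use the following result of Keith \cite[Theorem 2]{Kei03}. Suppose that, in a complete metric space with a doubling measure $\mu$,
  \begin{align*}
    \fint_B |f - \langle f \rangle_B| \, d\mu \le C\diam(B)\fint_{\Lambda B} \Lip f \, d\mu
  \end{align*}
  for all balls $B$ and all compactly supported Lipschitz functions $f$. Then the same inequality holds, with other constants, for every locally integrable $f$ with any upper gradient of $f$ in place of $\Lip f$.

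  The set $\pom$ is closed, and $\sigma$ is doubling by \eqref{eq:adr}. In checking the hypothesis we may assume that $r \le 2d$, since all larger balls equal $\pom$. Then $\diam(\Delta) \approx r$ by \eqref{eq:adr}, and the hypothesis is \eqref{ineq:lip}.
\end{proof}

\section{Remarks on the hypotheses}
\label{section:remarks}

\begin{remark}
  Lemma \ref{lemma:crossings} uses Ahlfors--David regularity only through the single bound $\sigma(\Delta(x,2r)) \le D(2r)^n$. The exterior corkscrew condition cannot be dropped from the lemma: let $\Omega$ be the complement of a hyperplane, $J$ one of the open half-spaces and $X$ a point of the other. For this reason our argument does not address the question in \cite{TT24} of whether the local John condition implies the weak local John condition without exterior corkscrews. Capdevila Jov\'e \cite{Cap26} has answered that question affirmatively for uniformly rectifiable boundaries.
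\end{remark}

\begin{remark}
  In the proof of Theorem \ref{theorem:pointwise}, corkscrews and Harnack chains serve only to produce the two paths in \eqref{eq:cigar}. Thus, for any open set with $n$-ADR boundary, \eqref{ineq:pointwise} holds for each pair $x,y$ that admits such paths after rescaling, with $C_0 = C_0(n,D,M)$. A path on one side is not enough, since there are chord-arc domains with connected boundary on which the weak Poincar\'e inequalities fail; see \cite[Section 10]{MT24} and \cite[Section 8]{TT24}.
\end{remark}

\begin{thebibliography}{AHMMT20}

\bibitem[Azz18]{Azz18}
J.~Azzam, \emph{Accessible parts of the boundary for domains with lower content regular complements}, arXiv:1807.04534.

\bibitem[AHMMT20]{AHMMT20}
J.~Azzam, S.~Hofmann, J.~M.~Martell, M.~Mourgoglou and X.~Tolsa, \emph{Harmonic measure and quantitative connectivity: geometric characterization of the $L^p$-solvability of the Dirichlet problem}, Invent. Math. \textbf{222} (2020), 881--993.

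\bibitem[Cap26]{Cap26}
J.~Capdevila Jov\'e, \emph{Very weak local John implies weak local John}, arXiv:2612.04251.

\bibitem[DJ90]{DJ90}
G.~David and D.~Jerison, \emph{Lipschitz approximation to hypersurfaces, harmonic measure, and singular integrals}, Indiana Univ. Math. J. \textbf{39} (1990), 831--845.

\bibitem[DS93]{DS93}
G.~David and S.~Semmes, \emph{Analysis of and on uniformly rectifiable sets}, Math. Surveys Monogr. 38, Amer. Math. Soc., 1993.

\bibitem[EG92]{EG92}
L.~C.~Evans and R.~F.~Gariepy, \emph{Measure theory and fine properties of functions}, CRC Press, 1992.

\bibitem[FF60]{FF60}
H.~Federer and W.~H.~Fleming, \emph{Normal and integral currents}, Ann. of Math. (2) \textbf{72} (1960), 458--520.

\bibitem[Gal79]{Gal79}
D.~Gale, \emph{The game of Hex and the Brouwer fixed-point theorem}, Amer. Math. Monthly \textbf{86} (1979), 818--827.

\bibitem[HMT10]{HMT10}
S.~Hofmann, M.~Mitrea and M.~Taylor, \emph{Singular integrals and elliptic boundary problems on regular Semmes--Kenig--Toro domains}, Int. Math. Res. Not. IMRN (2010), no.~14, 2567--2865.

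\bibitem[JKV97]{JKV97}
P.~W.~Jones, N.~H.~Katz and A.~Vargas, \emph{Checkerboards, Lipschitz functions and uniform rectifiability}, Rev. Mat. Iberoamericana \textbf{13} (1997), 189--210.

\bibitem[Kei03]{Kei03}
S.~Keith, \emph{Modulus and the Poincar\'e inequality on metric measure spaces}, Math. Z. \textbf{245} (2003), 255--292.

\bibitem[Mag12]{Mag12}
F.~Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge Univ. Press, 2012.

\bibitem[MT24]{MT24}
M.~Mourgoglou and X.~Tolsa, \emph{The regularity problem for the Laplace equation in rough domains}, Duke Math. J. \textbf{173} (2024), 1731--1837.

\bibitem[Sem96]{Sem96}
S.~Semmes, \emph{Finding curves on general spaces through quantitative topology, with applications to Sobolev and Poincar\'e inequalities}, Selecta Math. (N.S.) \textbf{2} (1996), 155--295.

\bibitem[TT24]{TT24}
O.~Tapiola and X.~Tolsa, \emph{Connectivity conditions and boundary Poincar\'e inequalities}, Anal. PDE \textbf{17} (2024); arXiv:2205.11667.

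\bibitem[Tol26]{Tol26}
X.~Tolsa, \emph{Interactions between quantitative rectifiability, singular integrals, and boundary value problems for harmonic functions}, arXiv:2607.16457.

\end{thebibliography}

\end{document}
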